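# A short proof of the decay-convexity theorems for the infinite Viterbi alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whiteley, Jones and Domanski proved that, under a decay-convexity condition, the maximum a posteriori paths of a hidden Markov model on $\mathbb R^d$ converge in a weighted $\ell^2$ space, with explicit error bounds. They construct the paths and their limit through the theory of dissipative differential equations in Banach spaces. We give a short, self-contained proof of both of their theorems, with the same constants. The main observation is that a slight change of weight confines all the finite paths to one Hilbert cube. This also shows that their growth and continuity hypotheses are not needed for convergence.

## 1. Previous results and what is new

Consider a hidden Markov model on $\mathbb R^d$ with initial density $\mu$, transition density $f$ and observation density $g$. Fix any sequence of observations $y_0,y_1,\dots$. The maximum a posteriori (MAP) path with horizon $n$ minimises

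$$U_n(x)=-\log\mu(x_0)-\sum_{k=1}^n\log f(x_{k-1},x_k)-\sum_{k=0}^n\log g(x_k,y_k).$$

Its limit as $n\to\infty$, if there is one, is the *infinite Viterbi alignment*.

For finite state spaces, see Lember and Koloydenko [LK]. Chigansky and Ritov [CR] proved almost sure coordinatewise convergence for a class of log-concave models with $d=1$. Whiteley, Jones and Domanski [WJD, Theorems 1 and 2] obtained norm convergence and explicit bounds in every dimension. Related decay estimates for nonlinear programs, under different hypotheses, appear in [SAZ].

The only proof of the theorems of [WJD] that I know is the original one. It starts from a weighted monotonicity inequality. For each horizon, finite or infinite, it obtains a flow from Deimling's existence theorem for dissipative equations [De, Theorem 3.4]. It then proves a Fréchet chain rule to show that the flow contracts, and applies Banach's fixed point theorem. Residual estimates give the error bounds. Two further limiting arguments give monotonicity at infinite horizon and convergence of the paths.

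The proof below keeps the weighted inequality and the residual estimate. Both are due to [WJD] and are proved here in full (Steps 1 and 3). The rest is replaced as follows.

* **The paths are constructed without a differential equation.** The finite paths minimise strongly convex functions, as [WJD] also remark. They do not depend on the weight, so we may estimate them with one weight and measure them with another. This puts them in a compact set, and convergence follows at once (Step 4). This step is the new idea.
* **One computation gives monotonicity for all horizons**, including $n=\infty$.
* **No existence theorem for differential equations is quoted.** The flow is needed only because it appears in the statement. It comes from a classical one-line estimate for Euler polygons (Step 5).

The result is also stronger. Convergence holds without parts (a) and (c) of Condition 2 in [WJD], and Section 4 gives an error bound without them. Removing (a) matters because, as written, it forces every MAP path to be zero (Section 4.2). All references to [WJD] are to the arXiv text.

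## 2. Statement

Let $|\cdot|$ and the dot denote the Euclidean norm and inner product on $\mathbb R^d$. For $\gamma\in(0,1]$, $j\ge0$ and sequences $x=(x_k)_{k\ge0}$ in $\mathbb R^d$, put

$$\langle x,x'\rangle_j=\sum_{k\ge0}\gamma^{|k-j|}\,x_k\cdot x_k',\qquad \|x\|_j^2=\langle x,x\rangle_j .$$

We omit the subscript when $j=0$. These norms are all equivalent on the Hilbert space $H=\{x:\|x\|<\infty\}$, which is called $l_2(\gamma)$ in [WJD]. Let $H_n=\{x:x_k=0\text{ for }k>n\}$ and $H_\infty=H$.

Define, for $k\ge1$,

$$\begin{aligned}
F_0(x)=\tilde F_0(x)&=-\nabla_{x_0}\log\big[\mu(x_0)f(x_0,x_1)g(x_0,y_0)\big],\\
F_k(x)&=-\nabla_{x_k}\log\big[f(x_{k-1},x_k)f(x_k,x_{k+1})g(x_k,y_k)\big],\\
\tilde F_k(x)&=-\nabla_{x_k}\log\big[f(x_{k-1},x_k)g(x_k,y_k)\big].
\end{aligned}$$

The fields called $\nabla U_n$ and $\partial U$ in [WJD] are

$$G^n=(F_0,\dots,F_{n-1},\tilde F_n,0,0,\dots),\qquad G=G^\infty=(F_0,F_1,\dots).$$

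On $H_n\cong\mathbb R^{d(n+1)}$, the field $G^n$ is the Euclidean gradient of $U_n$ if $n\ge1$, and of $U_0(x_0)-\log f(x_0,0)$ if $n=0$ (see Section 4.3). Set

$$\beta_k=|F_k(0)|^2\vee|\tilde F_k(0)|^2,\qquad \alpha_n=\sum_{k=0}^n\gamma^{n-k}\beta_k,\qquad \eta_k(r)=\sup_{\|x\|_k^2\le r}|F_k(x)|^2\vee|\tilde F_k(x)|^2 .$$

The standing hypothesis is Condition 1 of [WJD]. We correct the evident misprint $x'_{n-1}-x'_{n-1}$ in its last line.

**Condition (C).** The functions $\mu$, $f$ and $g(\cdot,y_k)$ are positive and $C^1$. There are constants with $0\le\theta<(\zeta/2)\wedge\tilde\zeta$ such that for all sequences $x,x'$, writing $u_k=|x_k-x'_k|$,

$$\begin{aligned}
(x_k-x_k')\cdot\big(F_k(x)-F_k(x')\big)&\ge\zeta u_k^2-\theta u_k(u_{k-1}+u_{k+1}) &&(k\ge1),\\
(x_k-x_k')\cdot\big(\tilde F_k(x)-\tilde F_k(x')\big)&\ge\tilde\zeta u_k^2-\theta u_ku_{|k-1|} &&(k\ge0).
\end{aligned}$$

Call the pair $(\gamma,\lambda)$ *admissible* if $0<\gamma\le1$ and

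$$0<\lambda\le\Lambda(\gamma):=\Big(\zeta-\theta\frac{(1+\gamma)^2}{2\gamma}\Big)\wedge\Big(\tilde\zeta-\theta\frac{1+\gamma}{2\gamma}\Big).$$

The function $\Lambda$ is continuous and nondecreasing on $(0,1]$.

**Theorem 1.** *Assume (C), let $(\gamma,\lambda)$ be admissible, and let $0\le n<\infty$. Then*

$$\langle x-x',G^n(x)-G^n(x')\rangle\ge\lambda\|x-x'\|^2\qquad(x,x'\in H_n).\tag{1}$$

*The field $G^n$ has exactly one zero $\xi_n$ in $H_n$, and for all finite $m\ge n$,*

$$\lambda^2\|\xi_n-\xi_m\|^2\le\gamma^n\eta_n\Big(\frac{\alpha_n}{\lambda^2}\Big)+\gamma^{n+1}\eta_{n+1}\Big(\frac{\gamma\alpha_n}{\lambda^2}\Big)+\sum_{k\ge n+2}\gamma^k\beta_k.\tag{2}$$

**Theorem 2.** *Assume in addition that $\sum_k\gamma^k\beta_k<\infty$.*

*(a) The field $G$ has exactly one zero $\xi_\infty$ in $H$. Moreover $\|\xi_n-\xi_\infty\|\to0$, and (2) holds for $m=\infty$.*

*(b) Suppose also that there are $\chi\ge0$ and $b_k\ge0$ with $\sum_k\gamma^kb_k<\infty$ such that, with $x_{-1}=0$,*

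$$|F_k(x)|^2\vee|\tilde F_k(x)|^2\le b_k+\chi\big(|x_{k-1}|^2+|x_k|^2+|x_{k+1}|^2\big)\qquad(k\ge0,\ x\in H).\tag{L}$$

*Then $G$ maps $H$ continuously into itself, (1) holds for $n=\infty$, and*

$$\lambda^2\|\xi_n-\xi_m\|^2\le\frac{2\chi}{\lambda^2}\gamma^{n-1}\alpha_n+\sum_{k\ge n}\gamma^kb_k\qquad(n\le m\le\infty).\tag{3}$$

*The equation $\dot z=-G(z)$, with the derivative taken in the norm of $H$, has a unique global flow $\Phi:[0,\infty)\times H\to H$. Its only fixed point is $\xi_\infty$.*

Theorem 1 is [WJD, Theorem 1]. Their Theorem 2 is the case $b_k=\beta_k$ of ours, with (L) and the continuity of $G$ assumed throughout.

## 3. Proof

### Step 1. Monotonicity

*Let $0\le n\le\infty$ and $j\ge0$. If $x,x'\in H_n$ and $G^n(x),G^n(x')\in H$, then*

$$\lambda\|x-x'\|_j^2\le\langle x-x',G^n(x)-G^n(x')\rangle_j,\quad\text{and so}\quad\lambda\|x-x'\|_j\le\|G^n(x)-G^n(x')\|_j.\tag{4}$$

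Consider only indices between $0$ and $n$, and write $l\sim k$ if $|l-k|=1$. Let $c_k=\tilde\zeta$ at the endpoints $k=0,n$, and $c_k=\zeta$ elsewhere. By (C) and $2u_ku_l\le u_k^2+u_l^2$,

$$(x_k-x_k')\cdot\big(G^n_k(x)-G^n_k(x')\big)\ge c_ku_k^2-\frac\theta2\sum_{l\sim k}(u_k^2+u_l^2).\tag{5}$$

Multiply by $w_k=\gamma^{|k-j|}$ and sum over $k$. All the sums converge absolutely. On the right, the coefficient of $w_ku_k^2$ is

$$c_k-\frac\theta2\sum_{l\sim k}\Big(1+\frac{w_l}{w_k}\Big).$$

The ratio $w_l/w_k$ equals $1/\gamma$ for at most one neighbour $l$, and otherwise equals $\gamma$. The sum over $l$ is therefore at most $(1+\gamma)/\gamma$ at an endpoint, and at most $(1+\gamma)^2/\gamma$ elsewhere. So every coefficient is at least $\lambda$. This proves the first inequality in (4), and hence (1). The second follows by Cauchy–Schwarz.

### Step 2. The finite paths

Let $n<\infty$. The pair $(1,\lambda)$ is also admissible. By (1) for this pair, $G^n$ is the gradient of a strongly convex $C^1$ function on $\mathbb R^{d(n+1)}$. It therefore has exactly one zero $\xi_n=(\xi_{n,k})_{k\ge0}$ in $H_n$, namely the minimiser.

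Taking $x=\xi_n$ and $x'=0$ in (4) gives, for every admissible pair and every $j\ge0$,

$$\lambda^2\|\xi_n\|_j^2\le\sum_{k=0}^n\gamma^{|k-j|}\beta_k.\tag{6}$$

### Step 3. The error bound

Let $m>n$. By (4), $\lambda^2\|\xi_n-\xi_m\|^2\le\sum_k\gamma^k|G^m_k(\xi_n)|^2$. There are three kinds of term.

* For $k<n$, we have $G_k^m(\xi_n)=G_k^n(\xi_n)=0$.
* By (6), $\|\xi_n\|_n^2\le\alpha_n/\lambda^2$ and $\|\xi_n\|_{n+1}^2\le\gamma\alpha_n/\lambda^2$. So the terms $k=n$ and $k=n+1$ are bounded by the two $\eta$ terms in (2).
* For $k\ge n+2$, the path $\xi_n$ vanishes at $k-1$, $k$ and $k+1$. So $|G^m_k(\xi_n)|^2=|G_k^m(0)|^2\le\beta_k$.

This proves Theorem 1. ∎

### Step 4. The limit

Neither $\xi_n$ nor $\beta_k$ depends on $(\gamma,\lambda)$. By continuity of $\Lambda$, there is $\rho<\gamma$ such that $(\rho,\lambda/2)$ is admissible. Apply (6) to this pair, and keep only the $j$th term on the left:

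$$|\xi_{n,j}|^2\le a_j:=\frac4{\lambda^2}\sum_{k\ge0}\rho^{|k-j|}\beta_k\qquad\text{for all }n,j.$$

Since $\gamma^j\le\gamma^{k-|k-j|}$,

$$\sum_j\gamma^ja_j\le\frac4{\lambda^2}\sum_k\gamma^k\beta_k\sum_{i\in\mathbb Z}(\rho/\gamma)^{|i|}<\infty .$$

Thus all the $\xi_n$ lie in the Hilbert cube $\{x:|x_j|^2\le a_j\text{ for all }j\}\subset H$. The cube is compact: a diagonal subsequence converges coordinatewise, and hence in norm by dominated convergence.

Each $F_k$ is continuous, and $F_k(\xi_n)=0$ for $n>k$. So every limit point of $(\xi_n)$ is a zero of $G$. By (4), $G$ has at most one zero in $H$. Hence it has exactly one, $\xi_\infty$, and $\xi_n\to\xi_\infty$ in $H$.

Finally, the third bullet of Step 3 shows that $G(\xi_n)\in H$. So Step 3 applies unchanged with $m=\infty$. This proves Theorem 2(a). ∎

### Step 5. Linear growth and the flow

Assume (L). Then $\beta_k\le b_k$ and $\eta_k(r)\le b_k+\chi r/\gamma$. Substituting in (2) gives (3), because $\gamma^{n-1}+\gamma^{n+1}\le2\gamma^{n-1}$.

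Summing (L) gives

$$\sum_{k\ge N}\gamma^k|F_k(x)|^2\le\sum_{k\ge N}\gamma^kb_k+\frac{3\chi}\gamma\sum_{k\ge N-1}\gamma^k|x_k|^2 .$$

With $N=0$, this shows that $\|G(x)\|\le L(1+\|x\|)$ for a constant $L$. So (4) gives (1) for $n=\infty$. As $N\to\infty$, the right side tends to zero uniformly along any convergent sequence in $H$. Since each $F_k$ is continuous, so is $G:H\to H$.

To construct the flow we use a classical Cauchy estimate (compare [K] and [Do]). Fix $x\in H$. For $h>0$, define the Euler polygon $z_h$ recursively by

$$z_h(t)=x-\int_0^tG(\bar z_h(s))\,ds,\qquad\bar z_h(s)=z_h\big(h\lfloor s/h\rfloor\big).\tag{7}$$

Each step multiplies $1+\|z_h\|$ by at most $1+Lh$. So on $[0,T]$,

$$\|G(\bar z_h)\|\le M:=Le^{LT}(1+\|x\|),\qquad\|z_h-\bar z_h\|\le Mh.$$

Put $D=G(\bar z_h)-G(\bar z_{h'})$. At all but finitely many times in $[0,T]$, monotonicity gives

$$\frac12\frac d{dt}\|z_h-z_{h'}\|^2=-\langle z_h-z_{h'},D\rangle\le-\langle\bar z_h-\bar z_{h'},D\rangle+M(h+h')\|D\|\le2M^2(h+h').$$

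Hence $\|z_h-z_{h'}\|^2\le4M^2T(h+h')$ on $[0,T]$. As $h\to0$, both $z_h$ and $\bar z_h$ therefore converge locally uniformly to a continuous $z:[0,\infty)\to H$. Bounded convergence in (7) gives $z(t)=x-\int_0^tG(z(s))\,ds$. So $z$ is a global $C^1$ solution.

Any two solutions $z,v$ satisfy $\frac d{dt}\|z-v\|^2\le-2\lambda\|z-v\|^2$, by (1). So solutions are unique, and $\Phi(t,x)=z(t)$ is a continuous flow. A point $x$ is fixed exactly when the constant path $x$ is a solution. This means $G(x)=0$, that is, $x=\xi_\infty$. This proves Theorem 2(b). ∎

## 4. Complements

Nothing in this section is used in the proof above.

### 4.1. An error bound with no growth hypothesis

*Under the hypotheses of Theorem 1 alone, for all finite $m\ge n$,*

$$\|\xi_n-\xi_m\|^2\le\frac4{\lambda^2}\Big(1+\frac\theta{2\gamma\lambda}\Big)\Big(\gamma^n\alpha_n+\sum_{k>n}\gamma^k\beta_k\Big).$$

*If $\sum_k\gamma^k\beta_k<\infty$, this also holds for $m=\infty$.*

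*Proof.* Let $n<m<\infty$, and use (5) for $G^m$ with $x=\xi_n$ and $x'=\xi_m$. Its left side vanishes for $k<n$. Multiply by $\gamma^k$ and sum over $k<n$ only. For each $k<n$, the coefficient of $\gamma^ku_k^2$ is still at least $\lambda$. The only other term involves $u_n^2$, and we get

$$\lambda\sum_{k<n}\gamma^ku_k^2\le\frac\theta2\gamma^{n-1}u_n^2 .$$

(An unweighted estimate of this kind is [CR, Lemma 3.1].) Therefore

$$\|\xi_n-\xi_m\|^2\le\Big(1+\frac\theta{2\gamma\lambda}\Big)\sum_{k\ge n}\gamma^ku_k^2\le\Big(1+\frac\theta{2\gamma\lambda}\Big)\gamma^n\big(\|\xi_n\|_n+\|\xi_m\|_n\big)^2 .$$

Apply (6) with $j=n$ to both paths. For the last assertion, let $m\to\infty$ and use Theorem 2(a). ∎

### 4.2. Why (L) has $b_k$ in place of $\beta_k$

Condition 2(a) of [WJD] is (L) with $b_k=\beta_k$. Together with (C), this forces $\beta_k=0$ for every $k$, and so $\xi_n=0$ for every $n$.

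To see this, choose $E\in\{F_k,\tilde F_k\}$ such that $v=E(0)$ has $|v|^2=\beta_k$. Let $x_k=tv$ with $t>0$, and let all other coordinates of $x$ vanish. By (C), $v\cdot E(x)\ge(1+\lambda t)|v|^2$. Hence

$$(1+\lambda t)^2\beta_k\le|E(x)|^2\le(1+\chi t^2)\beta_k .$$

For small $t$, this is possible only if $\beta_k=0$.

Allowing a general $b_k$ removes the problem. For instance, (L) holds with $b_k=2\beta_k$ whenever the $F_k$ and $\tilde F_k$ are Lipschitz in $(x_{k-1},x_k,x_{k+1})$, uniformly in $k$.

### 4.3. An example, and the case $n=0$

Let $d=1$ and

$$\mu(x)\propto e^{3x^2/2-x^4},\qquad f(x,x')\propto e^{-(x'-2x)^2/2},\qquad g(x,y)\propto e^{-(x-y)^2}.$$

Then $F_0=4x_0^3+3x_0-2x_1-2y_0$, and for $k\ge1$,

$$F_k=7x_k-2x_{k-1}-2x_{k+1}-2y_k,\qquad\tilde F_k=3x_k-2x_{k-1}-2y_k.$$

So (C) holds with $(\zeta,\tilde\zeta,\theta)=(7,3,2)$, while (L) fails. Theorem 2(a) still gives convergence whenever $\frac12<\gamma\le1$ and $\sum_k\gamma^ky_k^2<\infty$.

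The example also shows how the case $n=0$ must be read. If $y_0=0$, then $U_0(x)=x^4-x^2/2+\text{const}$ has three critical points. Theorem 1 would therefore be false at $n=0$ for the literal gradient of $U_0$. We have instead used $G^0=(\tilde F_0,0,\dots)$, which is what the displayed definition of $\nabla U_n$ in [WJD] gives. For $n\ge1$ the two readings agree.
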